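# Multi-Version Coding with Ordered Delivery: The Storage Cost of Lag and of Reordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent distributed storage system must let a reader decode a recent version of the data, although the servers it contacts have received different versions. Wang and Cadambe showed that with $\nu$ versions and $c$ contacted servers, each server must store at least $\nu/(c+\nu-1)$ times the size of a version if delivery is arbitrary. They left open what happens when versions arrive in order. This paper determines the cost, up to constant factors, for every degree of reordering. If no version overtakes a version that is $k$ or more places older, the optimal cost is
$$\Theta\left(\min\left\{1,\frac{k+\log^2\nu}{c}\right\}\right).$$
Ordered delivery therefore reduces the dependence on $\nu$ from linear to $\log^2\nu$, and no further. The construction is linear and encodes the versions separately. The converse holds for all codes, including nonlinear codes that mix versions. The same methods give a tight trade-off between storage and read latency for single-writer registers whose reads leave the servers unchanged.

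## I. Introduction

Erasure coding saves storage only if a reader can collect enough symbols of the same version of the data. Asynchrony works against this in two ways.

i) *Lag.* One server may be many versions ahead of another, because it is faster or because the reader reached it later.

ii) *Reordering.* A server may receive a version while older versions are still missing.

The multi-version coding problem of Wang and Cadambe [1] allows both without restriction. Its storage cost, relative to the Singleton bound, grows linearly with the number of versions until it reaches that of replication. Many systems remove reordering by sending a single sequence of updates over ordered channels, but they cannot remove lag. In this paper we find the cost of each effect.

### A. Informal Problem Description

There are $n$ servers and $\nu$ versions $W_1,\dots,W_\nu$, each of size one unit. Suppose that versions arrive in order, so that each server has received $W_1,\dots,W_y$ for some $y$ of its own. A decoder contacts $c$ servers. It must recover the latest version they have all received, or a later one. There are three familiar strategies.

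- *Replication* stores the latest version in full and costs one unit per server.
- *Simple erasure coding* stores a symbol of an $(n,c)$ MDS code for every version and costs $\nu/c$.
- *Latest-version coding* [1] stores a larger symbol of the latest version only and costs $1/\lceil c/\nu\rceil$.

A server can do better by keeping a few well-chosen old versions. Table I gives an example with $\nu=5$.

| $y$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Versions kept by a server whose latest version is $y$ | 1 | 1, 2 | 3 | 3, 4 | 3, 5 |
| Versions tried by the decoder if the latest common version is $y$ | 1, 3 | 2, 3 | 3 | 4, 5 | 5 |

*Table I. Every contacted server keeps a version that the decoder tries.*

At least half of the contacted servers keep the same acceptable version, so an $(n,\lceil c/2\rceil)$ MDS code suffices. For $c=21$ the cost is $2/11$, below the optimum $1/5$ for arbitrary delivery. The gap widens quickly: with $\nu=184{,}755$ versions, the same idea costs at most $100/c$.

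Our main question is whether anything does better. A server could, for instance, store combinations of many versions and rely on other servers to cancel the unwanted ones. We prove that no code improves on our construction by more than a constant factor.

### B. Background and Motivation

For arbitrary delivery, [1] proves the lower bound $\nu/(c+\nu-1)$ and attains it when $\nu$ divides $c-1$. That paper points out that its converse may need packets to arrive out of order, and it proposes servers with consecutive versions as its first direction for future work. To our knowledge, the best bounds for ordered delivery have remained those of [1]. They are a cost of order $\min\{1,\nu/c\}$ and the two-version converse $2/(c+1)$. Other work considers decoders that must return the latest common version itself [5], correlated versions [6], and side information at the servers [7].

In the emulation of shared registers, replication [2] tolerates any number of writes concurrent with a read. The coded algorithms of [3], [4] tolerate $\delta$ such writes with storage linear in $\delta$. Lower bounds that grow with the number of concurrent *writers* are proved, for restricted classes of algorithms, in [8], [9]. For a single writer, [9] proves a universal bound of about twice the Singleton bound. Readers that leave no trace in the storage can force exponential space when the number of writes is unbounded [10], [11]. Our results describe the cost of such readers when their overlap with writes is bounded.

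The pattern by which our servers retain versions is classical. It is the binomial recursion used for dynamic data structures by Bentley and Saxe [12] and for checkpointing by Griewank [13]. What is new is its use for consistent storage and, above all, the matching converse.

### C. Contributions and Organization

Section II defines multi-version codes with bounded reordering, and Section III states the main results. Section IV gives the constructions. Section V proves the converse for ordered delivery, and Section VI completes it for arbitrary reordering. In Section VII we study a model of distributed storage with $N$ servers, where a read may overlap $\delta$ writes and must finish in $R$ rounds. The optimal total storage there is $\Theta(\min\{N,\log^2\delta/R\})$ units, for $R$ up to a constant multiple of $\log\delta$. Section VIII concludes.

## II. System Model: Codes with Bounded Reordering

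We write $[j]=\{1,\dots,j\}$, which is empty for $j\le0$. Logarithms are to base 2. Each version $W_v$ takes values in $[M]$, and $W_S=(W_v)_{v\in S}$. The *state* of a server is the set $S\subseteq[\nu]$ of versions it has received. Throughout, $c\le n$ and $1\le k\le\nu$.

**Definition 1.** A state $S$ is *$k$-ordered* if it is empty or contains $[\max S-k]$.

The nonempty $1$-ordered states are the prefixes $[y]$. Every state is $\nu$-ordered.

**Definition 2.** An $(n,c,\nu,k,M,q)$ *multi-version code* consists of the following.

- For each server $i\in[n]$ and each $k$-ordered state $S$, an encoder that maps $W_S$ to a symbol $X_{i,S}\in[q]$.
- For each set $T$ of $c$ servers and each choice of $k$-ordered states $(S_i)_{i\in T}$ with a common version, a decoder. For every message tuple, it maps $(X_{i,S_i})_{i\in T}$ to $W_v$ for some $v\ge\max\bigcap_{i\in T}S_i$.

The index $v$ may depend on the message values. For $k=\nu$ this is the problem of [1].

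**Definition 3.** Let $q_M$ be the smallest $q$ for which such a code exists. The *optimal storage cost* is
$$\alpha^*(n,c,\nu,k)=\liminf_{M\to\infty}\frac{\log q_M}{\log M}.$$

Following [1], we call a code *causal* if $X_{i,S\cup\{v\}}$ is a function of $X_{i,S}$ and $W_v$ whenever both states are $k$-ordered. A server using a causal code never needs data that it has discarded.

## III. Main Results

### A. Achievability

**Theorem 1.** *Let $r,m$ be positive integers with $\binom{r+m}{r}>\nu$. There are causal codes showing that*
$$\alpha^*(n,c,\nu,1)\le\frac{r}{\lceil c/m\rceil}\le\frac{rm}{c}, \tag{1}$$
*and that, for all positive integers $h,c_1,c_2$ with $c_1+c_2=c+1$,*
$$\alpha^*(n,c,\nu,k)\le\frac{k+h}{c_1}+\frac{(r+\lceil k/h\rceil)\,m}{c_2}. \tag{2}$$

The choice $m=1$ in (1) is simple erasure coding, and $r=1$ is latest-version coding. The balanced choice $r=m=\frac12\log\nu+O(\log\log\nu)$ gives the cost $(\frac14+o(1))\log^2\nu/c$.

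### B. Converse

**Theorem 2.** *There is an absolute constant $\kappa>0$ such that, for all $n,c,\nu,k$,*
$$\alpha^*(n,c,\nu,k)\ge\max\left\{\min\left\{\frac12,\frac{\kappa\log^2\nu}{c}\right\},\ \frac{k}{c+k-1}\right\}.$$

The first bound is the main result of this paper. The second is the converse of [1] applied to $k$ versions. We have not tried to optimize $\kappa$, and the value given by our proof is very small.

**Corollary 1.** *With absolute implied constants,*
$$\alpha^*(n,c,\nu,k)=\Theta\left(\min\left\{1,\frac{k+\log^2\nu}{c}\right\}\right).$$
*If $\nu\ge 2$, $\log^2\nu=o(k)$ and $k=o(c)$, then $\alpha^*=(1+o(1))\,k/c$.*

*Proof.* The lower bounds follow from Theorem 2. For the first upper bound, use either replication or (2) with $h=k$ and $c_1,c_2\ge c/2$. For the second, take $h=\lceil\varepsilon k\rceil$ and $c_2=\lceil\varepsilon c\rceil$, with $\varepsilon$ tending to zero slowly. ∎

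The linear cost found in [1] is thus due to reordering. Lag has a much smaller cost of its own. With ordered delivery, erasure coding beats replication by an unbounded factor exactly when $c/(1+\log^2\nu)\to\infty$.

The converse of [1] removes a version from the servers' states once it is about to become decodable. Ordered delivery forbids this, since removing a version also removes all later ones. We instead spread the servers over about $\log\nu$ scales of lag. A server cannot tell which scale it occupies, so it can spend only about a $1/\log\nu$ share of its storage on a typical scale. These are the two logarithms.

The difficulty is that information is not additive over servers. For example, $W_1+W_2$ and $W_2$ each reveal nothing about $W_1$, while together they determine it. We therefore need an accounting argument for whole groups of servers. Lemma 4 provides one, using a random placement in which a group sometimes moves together and sometimes splits.

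## IV. Code Construction

An *$(n,t)$ symbol* of a version is the server's symbol in a Reed–Solomon encoding of that version with length $n$ and dimension $t$. It takes $(1/t+o(1))\log M$ bits, and any $t$ servers holding such symbols can decode the version.

### A. Code Construction for $k=1$

**Lemma 1.** *If $\binom{r+m}{r}>\nu$, there are sets $B_y\subseteq[y]$ and $A_a\subseteq\{a,\dots,\nu\}$, for $y,a\in[\nu]$, such that:*

(a) *$|B_y|\le r$, $|A_a|\le m$ and $a\in A_a$;*

(b) *if $a\le y$, the largest element of $A_a$ not exceeding $y$ belongs to $B_y$;*

(c) *$B_{y+1}\subseteq B_y\cup\{y+1\}$.*

*Proof.* We use induction on $r+m$. If $r=0$ or $m=0$, there are no versions. Otherwise, by Pascal's identity, we can choose a version $z$ with fewer than $\binom{r+m-1}{r}$ versions before it and fewer than $\binom{r+m-1}{r-1}$ after it.

Construct the sets for the earlier versions with parameters $(r,m-1)$, and for the later versions with parameters $(r-1,m)$. Add $z$ to $A_a$ for every $a<z$ and to $B_y$ for every $y>z$. Put $A_z=B_z=\{z\}$.

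Properties (a) and (c) are immediate. In (b), if $a\le z\le y$, the element in question is $z$. Otherwise $a$ and $y$ lie on the same side of $z$, and induction applies. ∎

**Construction 1.** A server in state $[y]$ stores an $(n,\lceil c/m\rceil)$ symbol of each version in $B_y$.

*Proof of (1).* Let $a$ be the latest common version of the $c$ servers. By (b), each of them holds a symbol of a version in $A_a$. Hence some version in $A_a$ is held by at least $\lceil c/m\rceil$ of them, and it can be decoded. Property (a) gives the cost, and (c) gives causality. ∎

**Remark 1 (consecutive versions).** If the states are intervals $\{x,\dots,y\}$, let a server keep the versions of $B_y$ that it has received. The same proof applies, because $a\ge x$. Prefixes are intervals, so Section V shows that this variant from [1] also has cost $\Theta(\min\{1,(1+\log^2\nu)/c\})$.

**Remark 2 (unknown $\nu$).** Call the versions in $[2^e,2^{e+1})$ epoch $e$. A server in epoch $e$ runs Construction 1 within that epoch, with $r=m=e+1$ and with $\lceil c/2\rceil$ in place of $c$. It also keeps an $(n,\lceil c/2\rceil)$ symbol of the first version of every epoch it has reached. Either half of the contacted servers are in the epoch of the latest common version, or half of them hold the first version of the next epoch. So one causal code has cost $O((1+\log^2y)/c)$ after $y$ versions, for every $y$.

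### B. Code Construction for an Arbitrary $k$

**Construction 2.** For a nonempty state $S$, let $y=\max S$ and $j=\max\{0,\lfloor(y-k)/h\rfloor\}$. Put $B_0=\emptyset$. The server stores:

- an $(n,c_1)$ symbol of each version $v\in S$ with $v>y-k-h$;
- an $(n,\lceil c_2/m\rceil)$ symbol of each version $hi\in S$ with $i\in B_j$ or $i>j$.

*Proof of (2).* There are at most $k+h$ symbols of the first kind and at most $r+\lceil k/h\rceil$ of the second. This gives the cost. As versions arrive, $y$ and $j$ do not decrease. By Lemma 1(c), a symbol that has been dropped is never needed again, so the code is causal.

Let $a$ be the latest common version. If at least $c_1$ of the contacted servers have $a>y-k-h$, then $W_a$ can be decoded. Otherwise at least $c_2$ of them have $j\ge a'$, where $a'=\lceil a/h\rceil$. Such a server has received every version up to $hj$, since $hj\le y-k$. By Lemma 1(b), it holds a symbol of the second kind for a version $hi$ with $i\in A_{a'}$. One of these versions is held by at least $\lceil c_2/m\rceil$ servers, and all of them are at least $a$. ∎

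## V. Proof of Converse for Ordered Delivery

We construct states for $c$ servers in which no acceptable version can be decoded. Section V-A defines the load that a set of servers puts on a version. Sections V-B and V-C place one group of servers while keeping the loads small. Section V-D combines groups at many scales, and Section V-E finishes the proof.

### A. Loads

We first remove the dependence of the decoded index on the message values. A *view* is a set $P$ of server–state pairs, together with a number $a(P)$ and a decoder. For every message tuple, the decoder maps $X_P=(X_{i,S})_{(i,S)\in P}$ to $W_v$ for some $v\ge a(P)$.

**Lemma 2.** *Consider a sequence of encoders with $M\to\infty$ and $\log q/\log M\to\alpha$, all admitting decoders for the same finite list of views. Then there is a function $H$ on sets of the variables $W_v,X_{i,S}$ that satisfies all Shannon inequalities, and*
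$$H(W_A)=|A|\ \text{ for } A\subseteq[\nu],\qquad H(X_{i,S})\le\alpha,\qquad H(X_{i,S}\mid W_S)=0.$$
*Moreover, each view has a version $v\ge a(P)$ with $H(W_v\mid X_P)=0$.*

*Proof.* Let there be $K$ views. Label each message tuple by listing, for each view, the smallest $v\ge a(P)$ for which the output equals $W_v$. Some label is shared by at least $M^\nu/\nu^K$ tuples. Let the messages be uniform on these tuples.

Pass to a subsequence on which this label is constant and all joint entropies, divided by $\log M$, converge. Let $H$ be the limit. Then $H(W_{[\nu]})=\nu$ and $H(W_v)\le1$ for each $v$, so $H(W_A)=|A|$. The other assertions hold before taking the limit, with $\log q/\log M$ in place of $\alpha$. ∎

From now on, entropy and mutual information refer to this $H$.

It is convenient to give servers real positions. A *token* $(i,y)$, with $y\in[1,\nu+1)$, stands for server $i$ in state $[\lfloor y\rfloor]$. A *placement* $P$ is a finite set of tokens, and $X_P$ denotes their symbols. The *load* of $P$ on version $v$ is
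$$L_P(v)=I(W_v;X_P\mid W_{[v-1]}).$$
If $H(W_v\mid X_P)=0$, then $L_P(v)=1$.

For a set $J$ of reals, let $L_P(J)$ be the sum of the loads on the versions in $J$. All intervals have the form $J=[x,x')$, and "to the right of $J$" means at least $x'$. Write $W_J$ for the versions in $J$ and $W_{<J}$ for those below $x$. The chain rule gives
$$L_P(J)=I(W_J;X_P\mid W_{<J}).$$

**Lemma 3.** *For placements $P,Q$ and an interval $J$:*

(a) *$0\le L_P(v)\le L_{P\cup Q}(v)$, and the second inequality is an equality if all positions in $Q$ are less than $v$;*

(b) *$L_P(J)\le\alpha|P|$;*

(c) *if no token of $P$ is to the right of $J$, then for every $J'\subseteq J$,*
$$L_{P\cup Q}(J')\le L_P(J')+L_Q(J).$$

*Proof.* Part (a) is monotonicity of mutual information. In the equality case, $X_Q$ is determined by $W_{[v-1]}$. Part (b) follows from $L_P(J)\le H(X_P)$.

In (c), $X_P$ is determined by $(W_{<J},W_J)$, so $H(X_P\mid W_{<J})=L_P(J)$. Therefore
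$$L_{P\cup Q}(J)=L_Q(J)+I(W_J;X_P\mid X_Q,W_{<J})\le L_Q(J)+L_P(J).$$
Now subtract the inequality $L_{P\cup Q}(J\setminus J')\ge L_P(J\setminus J')$. ∎

### B. A Random Placement

Let $s=\lfloor\log\nu\rfloor$ and $\Omega_0=[1,2^s+1)$. A *dyadic interval* is one obtained from $\Omega_0$ by repeated halving. Halving may continue below length one. We write $J^-$ and $J^+$ for the left and right halves of $J$. An interval is at *depth $d$ below $J$* if it is obtained from $J$ by $d$ halvings.

Draw independent *columns* $\beta_1,\beta_2,\ldots\in\{0,1\}^n$ as follows. With probability $1/2$, all entries of a column equal one common fair bit. With probability $1/2$, its entries are independent fair bits.

For a dyadic interval $J=[x,x+|J|)$ and a set $T$ of servers, let $\Pi(J,T)$ place each $i\in T$ at
$$x+|J|\sum_{d\ge1}2^{-d}\beta_d(i).$$
Almost surely the positions are distinct and are not endpoints of dyadic intervals. The first $d$ columns then determine which interval at depth $d$ contains each token. Define
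$$F(J,T)=\mathbb E\,L_{\Pi(J,T)}(J),\qquad G(J,T)=\mathbb E\,L_{\Pi(J^+,T)}(J^-).$$
Thus $G(J,T)$ measures what a group placed in the right half of $J$ knows about the left half. By Lemma 3(a), it is nondecreasing in $T$.

**Lemma 4.** *Fix a dyadic interval $\Omega$. Let $G_e(T)$ be the average of $G(J,T)$ over the intervals $J$ at depth $e$ below $\Omega$. Then*
$$\sum_{e\ge0}G_e(T)\le4\alpha|T|.$$

*Proof.* We show that every dyadic $J$ satisfies
$$F(J,T)\ge\tfrac12F(J^-,T)+\tfrac12F(J^+,T)+\tfrac14G(J,T). \tag{3}$$
Condition on how the first column is drawn.

- With probability $1/4$ the common bit is $0$. The expected load on $J$ is then at least $F(J^-,T)$.
- With probability $1/4$ the common bit is $1$. The expected load on $J$ is then $F(J^+,T)+G(J,T)$.
- With probability $1/2$ the bits are independent, and they split $T$ into $T_0$ and $T_1$. By Lemma 3(a), the expected load on $J$ is at least $\mathbb E[F(J^-,T_0)+F(J^+,T_1)]$.

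In the last case, Lemma 3(c) gives $F(K,T_0)+F(K,T_1)\ge F(K,T)$ for each dyadic $K$. The sets $T_0$ and $T_1$ have the same distribution. So the last case gives at least $\frac12F(J^-,T)+\frac12F(J^+,T)$, and (3) follows.

Average (3) over the intervals at depth $e$ and sum over $e$. The $F$ terms telescope. Since $F\ge0$, the sum of the $G_e(T)$ is at most $4F(\Omega,T)\le4\alpha|T|$. ∎

### C. Pruning

Lemma 4 bounds averages, whereas we need a small load on every version. We obtain this by discarding some tokens. Let
$$\theta_d=\tfrac1{48}\left(\tfrac78\right)^d,\qquad\text{so that}\qquad\sum_{d\ge0}\theta_d=\tfrac16.$$
Given $J$ and $T$, draw $\Pi=\Pi(J^+,T)$. Write $\Pi\cap K$ for the tokens positioned in $K$. Apply the following tests, all evaluated on the original $\Pi$.

1. If $L_\Pi(J^-)>1/6$, discard every token.
2. For every $d\ge0$, consider each interval $K$ at depth $d$ below $J^+$ that contains at least two tokens of $\Pi$. If $L_{\Pi\cap K^+}(K^-)>\theta_d$, discard the tokens in $K^+$.

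The remaining tokens form the *pruned placement* for $(J,T)$.

**Lemma 5.** (a) *The pruned placement $P$ satisfies $L_P(J^-)\le1/6$, and $L_P(v)\le\alpha+1/6$ for every version $v\in J^+$.*

(b) *Let $D_e(T)$ be the expected number of discarded tokens when $J$ is uniform among the intervals at depth $e$ below $\Omega$. Then*
$$\sum_{e\ge0}D_e(T)\le2712\,\alpha|T|(|T|-1)+24\,\alpha|T|.$$

*Proof.* (a) The first bound follows from Test 1 and monotonicity.

For the second, let $J^+=K_0\supset K_1\supset\cdots$ be the successive halves containing $v$. Let $d^*$ be the first index at which $K_d$ contains at most one token of $\Pi$. We claim that for $d<d^*$,
$$L_{P\cap K_d}(v)\le L_{P\cap K_{d+1}}(v)+\theta_d.$$
If $v\in K_d^+$, the tokens in $K_d^-$ have no effect, by Lemma 3(a). If $v\in K_d^-$, Lemma 3(c) shows that the tokens in $K_d^+$ add at most $L_{P\cap K_d^+}(K_d^-)$. This is at most $\theta_d$, because either Test 2 was passed or $P\cap K_d^+$ is empty.

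Finally, $L_{P\cap K_{d^*}}(v)\le\alpha$. Summing over $d$ proves (a).

(b) By Markov's inequality, Test 1 discards at most $6|T|G(J,T)$ tokens in expectation. By Lemma 4, its total contribution is at most $24\alpha|T|^2$.

For Test 2, fix $K$ at depth $d$ below $J^+$, and let $T_K$ be the set of servers placed in $K$. Given the first $d+1$ columns, the tokens in $K^+$ are distributed as $\Pi(K^+,T_{K^+})$. The conditional probability that the test fails is therefore at most
$$G(K,T_{K^+})/\theta_d\le G(K,T_K)/\theta_d.$$
Given the first $d$ columns, $|T_{K^+}|$ has mean $|T_K|/2$. This is at most $|T_K|-1$ whenever the test is applied. Hence the expected number of tokens discarded by the test at $K$ is at most
$$\theta_d^{-1}\,\mathbb E\big[(|T_K|-1)\,G(K,T_K)\big]. \tag{4}$$
The expression in brackets vanishes when $|T_K|\le1$.

Complementing a column preserves its distribution. So the distribution of $T_K$ depends only on $T$ and $d$, and not on $J$ or $K$. Let $T^{(d)}$ have this distribution. Two servers agree in a column with probability $3/4$, so counting ordered pairs gives
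$$2^d\,\mathbb E\big[|T^{(d)}|(|T^{(d)}|-1)\big]=|T|(|T|-1)(3/4)^d. \tag{5}$$

Fix a set $A$ of servers. Sum $G(K,A)$ over all $K$ at depth $d$ below $J^+$, and average over $J$ at depth $e$ below $\Omega$. The result is at most $2^{d+1}G_{e+d+1}(A)$. By Lemma 4, its sum over $e$ is at most $8\cdot2^d\alpha|A|$.

Apply this with $A=T^{(d)}$ in (4), and use (5). The total contribution of Test 2 is at most
$$8\alpha|T|(|T|-1)\sum_{d\ge0}\frac{(3/4)^d}{\theta_d}=2688\,\alpha|T|(|T|-1).$$
Adding the two contributions proves (b). ∎

### D. Placing Groups at Many Scales

Assume now that $\alpha\le1/2$. Let $Q$ be a placement and let $\Omega$ be a dyadic interval of length at least one. Call $(Q,\Omega)$ *safe* if

- every token of $Q$ is to the right of $\Omega$;
- $L_Q(\Omega)\le1/3$;
- $L_Q(v)\le5/6$ for every version $v$ to the right of $\Omega$.

The pair $(\emptyset,\Omega_0)$ is safe. Safety is preserved if we remove tokens, or if we replace $\Omega$ by a dyadic subinterval of length at least one.

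**Lemma 6.** *For every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ with the following property. Let $(Q,\Omega)$ be safe, let $U$ be a set of servers, and let $b\ge1$ be an integer. Suppose that*
$$\Delta:=C_\varepsilon\left(b+\sqrt{b\alpha|U|}\right)\le\log|\Omega|.$$
*Then there are placements $P_1,\dots,P_b$ of servers from $U$, and a dyadic interval $\Omega'\subseteq\Omega$ with $|\Omega'|\ge2^{-\Delta}|\Omega|$, such that:*

(a) *$(Q\cup P_1\cup\dots\cup P_b,\ \Omega')$ is safe;*

(b) *each $P_j$ uses each server at most once, and its positions exceed all those in $P_{j+1},\dots,P_b$;*

(c) *$\sum_{j=1}^b(|U|-|P_j|)\le\varepsilon b|U|$.*

*Proof.* Put $u=|U|$ and
$$\lambda=4\ln\frac2\varepsilon,\qquad\ell=\left\lceil\frac{48\lambda}{\varepsilon}+105\lambda\sqrt{\frac{\alpha u}{\varepsilon b}}\right\rceil,\qquad p=\frac\lambda\ell\le1.$$
Choose $C_\varepsilon$ so that $2b\ell\le\Delta$ for all $b,\alpha,u$.

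We run $b\ell$ stages, starting from $(Q,\Omega)$. Each stage uses fresh randomness and acts on the current pair $(\widetilde Q,\widetilde\Omega)$ as follows.

1. Choose a uniformly random half $J$ of $\widetilde\Omega$, and a uniformly random half $\widehat\Omega$ of $J$.
2. Form $T$ by including each server of $U$ independently with probability $p$. Draw the pruned placement $P$ for $(J,T)$.
3. Call the stage *open* if $L_{\widetilde Q}(J)\le1/6$ and $\widehat\Omega=J^-$. If it is open, add $P$ to $\widetilde Q$.
4. Replace $\widetilde\Omega$ by $\widehat\Omega$.

*The pair remains safe.* Only open stages need checking. By Lemmas 3(c) and 5(a), the new load on $J^-$ is at most $1/6+1/6$. The new load on each version in $J^+$ is at most $\alpha+1/6+1/6\le5/6$. Loads to the right of $J$ are unchanged, by Lemma 3(a).

Divide the stages into $b$ consecutive blocks of length $\ell$. Let $P_j$ consist of the tokens added in block $j$, keeping only one token per server. Let $\Omega'$ be the final interval. Then (a) and (b) hold, and $|\Omega'|=2^{-2b\ell}|\Omega|$.

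*Few servers are missed.* At least one half of $\widetilde\Omega$ has load at most $1/6$. Given the past, a stage is therefore open with probability at least $1/4$, independently of its set $T$. So the probability that a given server belongs to $T$ in no open stage of a given block is at most
$$(1-p/4)^\ell\le e^{-\lambda/4}=\varepsilon/2.$$

A server can be missing from $P_j$ for only one other reason: its token was discarded by pruning in that block. In stage $t$, the interval $J$ is uniform at depth $2t-1$ below $\Omega$. The set $T$ is independent of $J$ and has the same distribution in every stage. By Lemma 5(b), the expected number of tokens discarded in all stages together is at most
$$2712\,\alpha p^2u^2+24\,\alpha pu\le\frac{\varepsilon bu}{4}+\frac{\varepsilon u}{4}\le\frac{\varepsilon bu}{2}.$$
Here we used $\alpha\le1/2$ and the two terms in the definition of $\ell$.

The left side of (c) thus has expectation at most $\varepsilon bu$, and some outcome satisfies (c). ∎

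### E. Proof of Theorem 2 for $k=1$

Let $\alpha=\alpha^*(n,c,\nu,1)$. Apply Lemma 2 to a sequence of codes attaining $\alpha$, with the views of Definition 2. Put $C=C_{1/2}$, and suppose for contradiction that
$$\alpha\le\tfrac12\qquad\text{and}\qquad s\ge11C\sqrt{\alpha c}.$$

Start with the safe pair $(\emptyset,\Omega_0)$ and the set $U=[c]$ of unplaced servers. While $\alpha|U|\ge2/3$, apply Lemma 6 with $b=1$ and $\varepsilon=1/2$, and remove the placed servers from $U$. Each application at least halves $|U|$, and it has $\Delta\le3C\sqrt{\alpha|U|}$. The sum of these values of $\Delta$ is at most
$$3C\sqrt{\alpha c}\,\sum_{j\ge0}2^{-j/2}\le11C\sqrt{\alpha c}\le s.$$
So the length condition of Lemma 6 holds at every application.

We end with a safe pair $(Q,\Omega)$ and with $\alpha|U|<2/3$. Place all remaining servers at the left endpoint $a$ of $\Omega$, which is an integer. By Lemma 3(b) and (c), the load on $a$ is at most $\alpha|U|+1/3<1$. The loads on later versions are unchanged and are at most $5/6$.

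Each of the $c$ servers has now been placed exactly once, and all of them have received version $a$. By Lemma 2, some version $v\ge a$ has load one. This is a contradiction.

Hence $\alpha>1/2$ or $\alpha>s^2/(121C^2c)$. Since $s\ge\frac12\log\nu$, the first bound of Theorem 2 holds with $\kappa=1/(484C^2)$. The second bound is proved next, for all $k$. ∎

## VI. Proof of Converse for an Arbitrary $k$

Prefixes are $k$-ordered for every $k$, so the first bound of Theorem 2 follows from Section V. Every subset of $[k]$ is also $k$-ordered, so the second bound is that of [1]. For completeness, we give the argument of [1] in the notation of Lemma 2. It needs only $c$ servers.

Start with $A=[k]$ and an empty set $P$ of server–state pairs. We maintain the condition
$$H(W_v\mid X_P,W_{A\setminus\{v\}})>0\qquad\text{for all }v\in[k]. \tag{6}$$
While $A\ne\emptyset$ and $|P|<c$, let $i=|P|+1$ and $Z=X_{i,A}$.

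- If $H(W_v\mid X_P,Z,W_{A\setminus\{v\}})=0$ for some $v\in A$, record $Z_v=Z$ and delete this $v$ from $A$.
- Otherwise add $(i,A)$ to $P$.

A deletion preserves (6), since it only reduces the conditioning. An addition preserves (6) for $v\in A$ by the test, and for $v\notin A$ because $Z$ is determined by $W_A$.

If $|P|$ reached $c$, these $c$ servers would share the nonempty set $A$ of versions and could decode no version. So $A$ becomes empty while $|P|\le c-1$. In reverse order of deletion, the versions in $[k]$ are then determined by $X_P$ and the $k$ recorded symbols. Thus $k\le(c-1+k)\alpha$. ∎

## VII. A Model of Distributed Storage

In a running system, lag arises even when all servers are updated simultaneously, because a reader reaches them at different times. We now determine how much storage this costs, and how much can be saved by allowing longer reads.

**System.** There are $N$ servers, of which at most $f$ may crash. One writer performs $\nu$ writes in sequence, after a fixed initial version $0$. There may be any number of readers. Channels are asynchronous, reliable and first-in first-out. Protocols are deterministic. The write protocol is otherwise unrestricted, so it may use many phases and communication between servers.

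**Reads.** Reads are *invisible*: a server answers a query immediately, with a function of the query and its state, and does not change state. In one *round*, the reader queries every server and waits for $N-f$ answers.

**Requirements.** Writes by a live writer terminate. The register is *regular*: a read returns the value of the last write completed before the read began, or of an overlapping write. A read by a live reader that overlaps at most $\delta$ writes returns within $R$ rounds, where $2\le\delta\le\nu$.

**Cost.** If each server has at most $q$ states, the cost is $\log q/\log M$. As before, $M\to\infty$ with the other parameters fixed. As in [1], [9], messages in transit are not charged.

**Theorem 3.** *Fix $\phi\in(0,1/4]$. There is $\kappa_\phi\in(0,1]$ such that, whenever $\phi N\le f\le(\frac12-\phi)N$ and $1\le R\le\max\{1,\kappa_\phi\log\delta\}$, the optimal cost per server is*
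$$\Theta\left(\min\left\{1,\frac{\log^2\delta}{RN}\right\}\right).$$
*The implied constants depend only on $\phi$.*

*Proof of achievability.* Replication gives cost one with one round. For the other term, call the multiples of $\delta+1$ *checkpoints*. Apply Lemma 1, with $r=m=\lceil\log(\delta+1)\rceil$, to the $\delta$ versions between each two consecutive checkpoints.

Add to $B_y$ the last checkpoint at or before $y$, and to $A_a$ the first checkpoint at or after $a$. For a checkpoint $z$, this means $A_z=B_z=\{z\}$. The sets now have sizes at most $r+1$ and $m+1$. Property (c) of Lemma 1 still holds, and (b) holds whenever $a\le y\le a+\delta$.

Let $c=N-2f$ and $t=\lceil c/(2+m/R)\rceil$. The writer sends each server its $(N,t)$ symbol and waits for $N-f$ acknowledgments. A server keeps the index $y$ of its latest version and the symbols of the versions in $B_y$. It reports all of these when queried.

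In round $\rho$, let $y_\rho$ be the largest reported index and $x_\rho$ the $c$-th largest. After $R$ rounds, the reader sets $a=\min_\rho x_\rho$. It returns any version $v\ge a$ for which it has symbols from $t$ servers. If there is none, it starts again.

If write $w$ completed before round $\rho$ began, then $x_\rho\ge w$, because two sets of $N-f$ servers share at least $c$ members. So $a$ is at least the index of the last write completed before the read, and the register is regular.

Suppose the read overlaps at most $\delta$ writes. Then $y_\rho\le a+\delta$ for all $\rho$. Also $x_{\rho'}\ge y_\rho-1$ for $\rho'>\rho$, since write $y_\rho-1$ completed before write $y_\rho$ began. The intervals $(x_\rho,y_\rho-1]$ are therefore disjoint, and none contains $a$. One of them contains at most $m/R$ elements of $A_a$.

For that round, the largest element of $A_a$ not exceeding $y$ takes at most $2+m/R$ values as $y$ ranges over $[x_\rho,y_\rho]$. By property (b), at least $t$ of the $c$ servers with the largest indices hold the same version from $A_a$. So the read returns. The cost is at most
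$$\frac{(r+1)(2+m/R)}{N-2f}=O\left(\frac{\log^2\delta}{RN}\right).$$

*Proof of the converse.* Run the first $\delta$ writes under a fixed fair schedule, with no readers or failures. Let $X_{i,[y]}$ be the state of server $i$ when write $y$ returns. It is a function of $W_{[y]}$.

Choose $R$ groups of $N-f$ tokens, with distinct servers within each group. Suppose that every position in a group is at most every position in the next group. Let $a$ be the integer part of the smallest position.

Insert a read that begins just after write $a$ returns. For each token $(i,y)$ in group $\rho$, let server $i$ answer round $\rho$ just after write $\lfloor y\rfloor$ returns. Delay the other queries. If a delayed query must precede a later query on the same channel, deliver the two together, so that both are answered from the same state.

Reads are invisible, so the rest of the execution is unchanged. The read returns $W_v$ for some $v\ge a$, and its output is a function of the symbols of the chosen tokens. These tokens therefore form a view. Only finitely many views arise, so Lemma 2 applies with $\delta$ versions.

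For $R=1$, Section V-E with $c=N-f$ gives the result.

For $R\ge2$, let $s=\lfloor\log\delta\rfloor$ and $C=C_{\phi/2}$. Suppose that the cost $\alpha$ is at most $1/2$ and that
$$s\ge C\left(2R+\sqrt{2R\alpha N}\right). \tag{7}$$
Apply Lemma 6 to $(\emptyset,\Omega_0)$ with $U=[N]$, $b=2R$ and $\varepsilon=\phi/2$. The $2R$ placements miss at most $\phi RN$ servers in total. So at least $R$ of them each contain at least $N-\phi N\ge N-f$ servers.

Take $N-f$ tokens from each of $R$ such placements, and order these groups from left to right. They form a view. By safety, every acceptable version has load at most $5/6$, which contradicts Lemma 2.

Thus $\alpha>1/2$, or (7) fails. Choose $\kappa_\phi\le1/(8C)$, so that $2CR\le s/2$. Failure of (7) then gives $\alpha>s^2/(8C^2RN)$. ∎

The single-writer algorithm of [4] has cost $1/\lceil(N-2f)/(\delta+1)\rceil$. It provides atomicity and does not need ordered channels. Theorem 3 shows that with ordered channels and regular semantics, the dependence on $\delta$ can be reduced exponentially. Its converse shows that no improvement to the write protocol can remove the remaining factor.

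## VIII. Concluding Remarks

We have determined the storage cost of multi-version coding, up to constant factors, for every bound on reordering. Reordering over $k$ places contributes $k$, and lag over $\nu$ versions contributes $\log^2\nu$. Separate linear encoding is optimal up to a constant factor throughout. The following questions remain.

- For ordered delivery and large $c$, our construction has leading term $\frac14\log^2\nu/c$. We do not know whether $\frac14$ is the optimal constant.
- Suppose there are $w$ writers and each writer's versions arrive in order. One copy of Construction 1 per writer costs $O(w\log^2\nu/c)$. The optimal joint dependence on $w$ and $\nu$ is open.
- Theorem 3 covers reads with up to a constant multiple of $\log\delta$ rounds. The trade-off for longer reads, and for atomic registers, remains to be determined.
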